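\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\mr}{\mathrm}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\msG}{\mathscr{G}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbG}{\mathbb{G}}
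\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{\mathrm{ell}}}
\newcommand{\Mord}{\overline{\mathcal{M}}_{\mathrm{ell}}^{\mathrm{ord}}}
\newcommand{\Op}{\mathcal{O}p^{\mathrm{Zzz...}}}
\newcommand{\MOp}{\mathcal{M}\mathcal{O}p^{\mathrm{Zzz...}}}
\newcommand{\treg}{\mathfrak{t}_{\mathrm{reg}}}
\newcommand{\taureg}{\overline{\tau}_{\mathrm{reg}}}

\title[Dormant opers on elliptic curves]{A short proof of the structure theorems for dormant opers on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karube and Wakabayashi proved that the moduli stacks of dormant opers and of dormant generic Miura opers on stable elliptic curves are connected, finite over the moduli stack of curves, and \'{e}tale over its ordinary locus. They also constructed canonical liftings of dormant $\mr{PGL}_n$-opers of level $N$ to characteristic $p^N$. We give simpler proofs of these theorems. The results on moduli follow from one equation: on a dormant generic Miura oper, the $(p-1)$-st power of every root equals the Hasse invariant. This argument works whenever $p$ exceeds the Coxeter number. The lifting theorem follows from the grading of the structure sheaf defined by the subgroup $\bmu_{p^N}$ of an ordinary elliptic curve.
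\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Opers and Miura opers}

An {\it oper} on an algebraic curve is a coordinate-free version of a monic linear differential operator
\[
\partial^n + c_1 \partial^{n-1} + \cdots + c_n,
\]
and a {\it generic Miura oper} corresponds to a factorization $(\partial + \lambda_1) \cdots (\partial + \lambda_n)$ of such an operator. Through the work of Drinfeld--Sokolov and Beilinson--Drinfeld, both notions make sense for any reductive group $G$ (cf.~\cite{DrSo}, \cite{BeDr}, \cite{Fre}). On an elliptic curve, one may take for $\partial$ a global vector field, and the coefficients are then constant. So forgetting the factorization amounts to passing from the roots of a polynomial to its coefficients. For general $G$, it is the quotient of a Cartan subalgebra by the Weyl group.

\subsection{Dormant opers}

In characteristic $p>0$, an oper with zero $p$-curvature is called {\it dormant}. On hyperbolic curves, these objects were studied by Mochizuki for $\mr{PGL}_2$ (cf.~\cite{Moc}), by Joshi and Pauly for $\mr{PGL}_n$ (cf.~\cite{JoPa}), and by Wakabayashi for general $G$ and in higher level (cf.~\cite{Wak1}, \cite{Wak2}, \cite{Wak3}).

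The elliptic case was worked out by Karube and Wakabayashi in \cite{KaWa}. Theorems \ref{ThA}--\ref{ThD} below are their four main theorems. Wakabayashi subsequently described the case of $\mr{PGL}_2$ in terms of Igusa structures (cf.~\cite{Wak4}). For general $G$ or $n$, we know of no proof besides the original one. Our purpose is to give simpler proofs, which do not rely on any statement of \cite{KaWa}.

\subsection{Results I: The moduli stacks}

Let $k$ be an algebraically closed field of characteristic $p$. Let $\Mbar$ be the stack of stable elliptic curves over $k$, and $\Mord$ its ordinary locus, which includes the nodal curve. Fix a simple adjoint group $G$ over $k$ whose Coxeter number $h$ satisfies $h<p$. (The assumption in \cite{KaWa} is $2h<p$.) We write $W$ for the Weyl group, $\mft$ for the Lie algebra of a maximal torus with its split $\mbF_p$-structure, and $\treg \subseteq \mft$ for the complement of the root hyperplanes. There are forgetful morphisms
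\[
\MOp_G \xrightarrow{\ \Xi_G\ } \Op_G \xrightarrow{\ \Pi_G\ } \Mbar,
\]
where $\Op_G$ (resp., $\MOp_G$) classifies stable elliptic curves with a dormant $G$-oper (resp., a dormant generic Miura $G$-oper).

\begin{intthm}[cf. Theorem \ref{Finite}] \label{ThA}
The stacks $\Op_G$ and $\MOp_G$ are finite over $\Mbar$, hence proper over $k$. For each of them, the fiber over a supersingular $k$-point has exactly one point.
\end{intthm}

\begin{intthm}[cf. Theorem \ref{Etale}] \label{ThB}
Over $\Mord$, the following assertions hold.
\begin{itemize}
\item[(i)] $\Pi_G$ is finite, \'{e}tale, and surjective, of degree
\[
\sharp (\treg(\mbF_p)/W) = \sharp (\treg(\mbF_p))/\sharp (W).
\]
\item[(ii)] $\Xi_G$ is an \'{e}tale Galois covering with group $W$, i.e., a $W$-torsor.
\end{itemize}
\end{intthm}

\begin{intthm}[cf. Corollary \ref{Connected}] \label{ThC}
The stacks $\Op_G$ and $\MOp_G$ are connected, and so are their open substacks lying over smooth curves.
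\end{intthm}

As in \cite{KaWa}, we start from the classical normal form, in which a generic Miura oper is given by an element $\lambda \in \mft$. The original proof then obtains finiteness by constructing the Hitchin--Mochizuki morphism and analyzing it through a filtration of coordinate rings (cf.~\cite[\S\,3.3]{KaWa}). It treats the ordinary locus by a second argument, based on Jordan decompositions and the covering $G/T \times \treg$ of the regular semisimple locus (cf.~\cite[\S\,3.5]{KaWa}).

We replace both arguments by Proposition \ref{Key}. It says that dormancy implies
\begin{equation} \label{Roots}
\beta (\lambda)^{p-1} = H \quad \text{for every root } \beta,
\end{equation}
where $H$ is the Hasse invariant, and that the converse holds when $H$ is invertible. For simple roots, \eqref{Roots} is a one-line computation, and the Weyl group supplies the other roots. Theorems \ref{ThA} and \ref{ThB} can be read off from these equations. Theorem \ref{ThC} is deduced from them as in \cite{KaWa}.

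\subsection{Results II: Canonical diagonal liftings}

Fix integers $N \geq 1$ and $1<n<p$, and put $\Lambda := \mbZ/p^N\mbZ$. Let $X_N$ be an elliptic curve over the ring $W_N$ of Witt vectors of length $N$ over $k$, with reduction $X_1$. We denote by $\Op_{N,1}$ the set of dormant $\mr{PGL}_n$-opers on $X_N$, and by $\Op_{1,N}$ the set of dormant $\mr{PGL}_n$-opers of level $N$ on $X_1$. Wakabayashi's {\it diagonal reduction} (cf.~\cite{Wak3}) is a map
\[
\mr{Red}_N : \Op_{N,1} \rightarrow \Op_{1,N}.
\]
Let $\taureg(\Lambda)$ be the set of $n$-tuples in $\Lambda$ whose entries are distinct modulo $p$, taken up to adding a common element to all entries.

\begin{intthm}[cf. Theorems \ref{Class} and \ref{Lift}] \label{ThD}
If $X_1$ is ordinary, there are explicit bijections
\[
\Theta_{N,1} : \taureg(\Lambda)/\mfS_n \xrightarrow{\sim} \Op_{N,1}, \qquad
\Theta_{1,N} : \taureg(\Lambda)/\mfS_n \xrightarrow{\sim} \Op_{1,N}
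\]
with $\mr{Red}_N \circ \Theta_{N,1} = \Theta_{1,N}$. In particular, $\mr{Red}_N$ is bijective. The same holds for dormant generic Miura opers, with $\taureg(\Lambda)$ in place of $\taureg(\Lambda)/\mfS_n$.
\end{intthm}

The bijections involve the same normalization as those of \cite{KaWa} (cf. Remark \ref{Choice}). The original proof compares rank-one objects with the $p^N$-torsion of the Jacobian by a cohomological induction (cf.~\cite[\S\,4.2]{KaWa}). It then splits opers into line bundles, using Jordan forms and Hensel's lemma on $X_N$, and Oda's results \cite{Oda} on vector bundles on $X_1$. We use instead the $\Lambda$-grading of the structure sheaf given by translation by $\bmu_{p^N} \subseteq X_N$. The rank-one objects on $X_N$ and $X_1$ are then defined by the same formula, and both splittings come from taking homogeneous components.

The model opers and their Vandermonde determinant are taken from \cite{KaWa}. The subgroup $\bmu_{p^N}$ is a standard tool in the theory of Igusa curves (cf.~\cite[Chap.~12]{KaMa}). Modulo $p$, its embedding in the curve is Cartier dual to an Igusa structure, so our construction is close in spirit to the treatment of $n=2$ in \cite{Wak4}.

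\subsection{Notation and Conventions}

Schemes are locally noetherian, and a finite set is identified with the corresponding constant scheme. We use the same letter for a character or cocharacter of a torus and for its differential. The $p$-th power operation of a restricted Lie algebra is written $(-)^{[p]}$.

Apart from basic facts on elliptic curves, we quote the theorems of Chevalley and Kostant (with the related facts stated in \S\,\ref{SSKostant}) and Cartier descent (stated in \S\,\ref{SSD}). These classical results also underlie the proof in \cite{KaWa}.

\section{Opers and Miura opers in genus one}

This section recalls the definitions and the Drinfeld--Sokolov normal forms. The material is standard (cf.~\cite{DrSo}, \cite{BeDr}, \cite{Wak1}, \cite{Wak2}). We include a proof of the normal forms so that the bound $h<p$ can be checked.

\subsection{Stable elliptic curves and the Hasse invariant} \label{SSHasse}

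A {\bf stable elliptic curve} $X/S$ is a $1$-pointed stable curve of genus $1$. The stack $\Mbar$ of such curves is an irreducible, smooth, and proper Deligne--Mumford stack over $k$. Connections are understood to be logarithmic at the nodes, with no pole at the marked point. Thus the relevant tangent sheaf $\mcT$ is the dual of $\omega_{X/S}$, which is pulled back from $S$.

By a {\bf chart} $(S, \partial)$, we mean an affine scheme $S$ \'{e}tale over $\Mbar$, together with a generator $\partial$ of $\mcT$ on the corresponding curve $X/S$. Charts cover $\Mbar$. We have $H^0(X, \mcO_X) = H^0(S, \mcO_S)$, and this remains true after any base change. In particular,
\[
\partial^{[p]} = H \partial
\]
for a function $H$ on $S$, the {\bf Hasse invariant}. Replacing $\partial$ by $c\partial$ replaces $H$ by $c^{p-1}H$. The zeros of $H$ are the supersingular curves, which form a nonempty finite subset of $\Mbar$ (cf.~\cite[\S\,12.4]{KaMa}). Its complement is $\Mord$. On the nodal curve, the generator $t \frac{d}{dt}$ has $H=1$.

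\subsection{The Kostant slice} \label{SSKostant}

Fix opposite Borel subgroups $B$, $B^-$ of $G$, put $T := B \cap B^-$, and let $U$ be the unipotent radical of $B$. The Lie algebras of $G$, $B$, $B^-$, $T$, $U$ are denoted by $\mfg$, $\mfb$, $\mfb^-$, $\mft$, $\mfn$. Since $G$ is adjoint, the set $\Gamma$ of simple roots identifies $T$ with $\mbG_m^\Gamma$. Hence the simple roots are coordinates on $\mft$, and $\alpha(\lambda^{[p]}) = \alpha(\lambda)^p$ for $\alpha \in \Gamma$.

Let $\check{\rho}$ be the cocharacter that pairs to $1$ with each simple root. It defines the grading $\mfg = \bigoplus_{|j|<h} \mfg_j$ by height. Since $h<p$, we have
\begin{equation} \label{Rho}
\check{\rho} \in \treg(\mbF_p).
\end{equation}
For each $\alpha \in \Gamma$, choose a nonzero vector $f_\alpha \in \mfg$ of weight $-\alpha$, and put $f := \sum_{\alpha \in \Gamma} f_\alpha$.

The inequality $h<p$ also implies that $p$ is very good for $G$. So the following classical facts hold (cf.~\cite[Lemma 3.1.2, Proposition 2.3.2, Theorem 3.2.2, and Lemma 2.3.3]{Ric}).
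\begin{itemize}
\item[(a)] The map $\mr{ad}(f) : \mfn \rightarrow \mfb$ is injective. We fix a graded complement $\mfs$ of its image.
\item[(b)] Restriction gives $k[\mfg]^G \cong k[\mft]^W$. The resulting morphism $\chi : \mfg \rightarrow \mfc := \mft/W$ maps $f + \mfs$ isomorphically onto $\mfc$.
\item[(c)] The group $W$ acts freely on $\treg$.
\end{itemize}
For $\lambda \in \mft$, the elements $tf + \lambda$ with $t \neq 0$ are conjugate under $\check{\rho}(\mbG_m)$. Specializing to $t=0$ gives
\begin{equation} \label{Chi}
\chi(f + \lambda) = \chi(\lambda).
\end{equation}

\subsection{Normal forms}

Let $X/S$ be a stable elliptic curve over a $k$-scheme, with a generator $\partial$ of $\mcT$. In a local trivialization of a $G$-bundle, a connection is written $\nabla_\partial = \partial + x$ with $x \in \mfg \otimes \mcO_X$. A change of trivialization $g$ replaces $x$ by $\mr{Ad}(g)x - \partial(g)g^{-1}$.

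\begin{defi}
A {\bf $G$-oper} is a $G$-bundle with a connection and a $B$-reduction $\mcE_B$ such that, in local trivializations of $\mcE_B$,
\[
x \in \sum_{\alpha \in \Gamma} u_\alpha f_\alpha + \mfb \otimes \mcO_X \quad \text{with } u_\alpha \in \mcO_X^\times.
\]
A {\bf generic Miura $G$-oper} is a $G$-oper with a second Borel reduction that is preserved by the connection and is opposite to $\mcE_B$ at every point. Either object is {\bf dormant} if its $p$-curvature $(\nabla_\partial)^{[p]} - \nabla_{\partial^{[p]}}$ is zero.
\end{defi}

These conditions do not depend on $\partial$, so they define stacks over $\Mbar$.

\begin{prop} \label{Normal}
\begin{itemize}
\item[(i)] Every $G$-oper on $X/S$ is uniquely isomorphic to the trivial $B$-bundle with connection $\partial + x$, for a unique $x \in (f + \mfs)(S)$.
\item[(ii)] Every generic Miura $G$-oper on $X/S$ is uniquely isomorphic to the trivial bundle with reductions given by $B$, $B^-$ and connection $\partial + f + \lambda$, for a unique $\lambda \in \mft(S)$.
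\item[(iii)] Identify $f + \mfs$ with $\mfc$ by $\chi$. Then forgetting the second reduction is the quotient morphism $S \times \mft \rightarrow S \times \mfc$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Start with a local trivialization of $\mcE_B$. A unique section of $T = \mbG_m^\Gamma$ makes every $u_\alpha$ equal to $1$, and the remaining freedom is $U$. For $j \geq 1$, let $U_j \subseteq U$ be generated by the root subgroups of height $\geq j$, so that $U_j/U_{j+1} \cong \mfg_j$. A section of $U_j$ with image $y \in \mfg_j$ changes $x$ by $[y,f]$ modulo $\mfg_{\geq j}$. By (a), exactly one $y$ moves the component of $x$ of degree $j-1$ into $\mfs$. Induction on $j$ shows that exactly one trivialization has $x \in f + \mfs$. By uniqueness, these local trivializations glue. The coordinates of $x$ are then global functions on $X$, so they come from $S$.

(ii) The local trivializations in which the two reductions are given by $B$ and $B^-$ form a $T$-torsor. Exactly one of them has $u_\alpha = 1$ for all $\alpha$, and again these glue. The connection preserves the second reduction if and only if $x \in \mfb^-$, and $(f + \mfb) \cap \mfb^- = f + \mft$.

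(iii) Apply the procedure of (i) to $x = f + \lambda$. Every change of trivialization can be chosen in $U(S)$, so it acts by conjugation and preserves $\chi(x)$. The assertion now follows from \eqref{Chi}.
\end{proof}

\section{The moduli stacks of dormant opers}

In this section, we establish the equations \eqref{Roots} and deduce Theorems \ref{ThA}--\ref{ThC}.

\subsection{The root equations}

Fix a chart $(S, \partial)$. An element $x \in \mfg(S)$ commutes with $\partial$, so the $p$-curvature of $\partial + x$ is
\[
(\partial + x)^{[p]} - H(\partial + x) = x^{[p]} - Hx.
\]
The same holds after any base change. By Proposition \ref{Normal}, the pull-backs of $\Op_G$ and $\MOp_G$ to $S$ are therefore the closed subschemes
\[
Z \subseteq S \times \mfc, \qquad \widehat{Z} \subseteq S \times \mft
\]
defined by $x^{[p]} = Hx$, where $x \in f + \mfs$ and $x = f + \lambda$, respectively. Dormancy depends only on the underlying oper, so {\it $\widehat{Z}$ is the scheme-theoretic inverse image of $Z$}. In particular, $\widehat{Z}$ is stable under $W$, and $\widehat{Z} \rightarrow Z$ is surjective.

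\begin{prop} \label{Key}
Let $Y \subseteq S \times \mft$ be the closed subscheme defined by the equations $\beta(\lambda)^{p-1} = H$ for all roots $\beta$. Then $\widehat{Z}$ is a closed subscheme of $Y$. If $H$ is invertible, then $\widehat{Z} = Y$.
\end{prop}

\begin{proof}
Let $\lambda$ be a point of $\mft$ with values in any $S$-scheme, and put $x := f + \lambda$. The operator $\mr{ad}(x)$ preserves $\mfg_{\leq -2}$, sends $\check{\rho}$ to $f$, and sends $f_\alpha$ to $-\alpha(\lambda) f_\alpha$ modulo $\mfg_{\leq -2}$. Hence
\[
[x^{[p]} - Hx, \check{\rho}\,] = \mr{ad}(x)^{p-1}(f) - Hf \equiv \sum_{\alpha \in \Gamma} \left( \alpha(\lambda)^{p-1} - H \right) f_\alpha \pmod{\mfg_{\leq -2}}.
\]
So the equations for the simple roots hold on $\widehat{Z}$. Since $\widehat{Z}$ is $W$-stable and every root is $W$-conjugate to a simple root, we obtain $\widehat{Z} \subseteq Y$.

Conversely, suppose that $H$ is invertible and that $\lambda$ is a point of $Y$. Then $\lambda^{[p]} = H\lambda$, as one sees by applying the simple roots. It suffices to show that $f + \lambda$ is conjugate to $\lambda$. Let $\beta$ be a root of height $-j<0$, and $y$ a vector of weight $\beta$. The corresponding element of the root subgroup changes any point of $\lambda + \mfg_{\leq -j}$ by $[y, \lambda] = -\beta(\lambda) y$ modulo $\mfg_{<-j}$. Each $\beta(\lambda)$ is a unit, so we can remove the components of degree $-1, -2, \ldots$ in turn.
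\end{proof}

\subsection{Finiteness and the supersingular fibers}

\begin{thm} \label{Finite}
The stacks $\Op_G$ and $\MOp_G$ are finite over $\Mbar$, hence proper over $k$. Their fibers over each supersingular $k$-point have exactly one point.
\end{thm}

\begin{proof}
We work on a chart. The coordinates $\alpha(\lambda)$ satisfy monic equations on $Y$, so $\widehat{Z}$ is finite over $S$. Since $\widehat{Z} \rightarrow Z$ is surjective, $Z \rightarrow S$ is universally closed. It is also affine and of finite type, hence finite.

Over a $k$-point with $H=0$, the only point of $Y$ is $\lambda = 0$. This point lies in $\widehat{Z}$, because $f^{[p]} \in \mfg_{-p} = 0$. So the fiber of $\widehat{Z}$ has exactly one point, and the same is true of its image $Z$.
\end{proof}

\subsection{The ordinary locus and connectedness}

\begin{thm} \label{Etale}
Over $\Mord$, the morphism $\Xi_G$ is a $W$-torsor, and $\Pi_G$ is finite, \'{e}tale, and surjective of degree $\sharp (\treg(\mbF_p)/W) = \sharp (\treg(\mbF_p))/\sharp (W)$.
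\end{thm}

\begin{proof}
Extracting a $(p-1)$-st root of a unit is an \'{e}tale covering, so $\Mord$ is covered by charts with $H=1$. On such a chart, the equations for the simple roots define the constant scheme $S \times (\mbF_p^\times)^\Gamma$. On each of its sheets, $\beta(\lambda)^{p-1}$ is the constant $1$ or $0$, according as $\beta(\lambda) \neq 0$ or $\beta(\lambda) = 0$. Thus Proposition \ref{Key} gives
\[
\widehat{Z} = S \times \treg(\mbF_p).
\]
In particular, $\widehat{Z} \rightarrow Z$ is a base change of $\treg \rightarrow \treg/W$, which is a $W$-torsor by (c). It follows that
\[
Z = S \times (\treg(\mbF_p)/W).
\]
The second factor is nonempty by \eqref{Rho}, and this proves the assertion on $\Pi_G$.

Finally, replacing $\partial$ by $c\partial$ replaces $\lambda$ by $c\lambda$, since $\check{\rho}(c)$ conjugates $c(f + \lambda)$ to $f + c\lambda$. This commutes with $W$, so the torsor structures on the charts glue.
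\end{proof}

\begin{cor} \label{Connected}
The stacks $\Op_G$ and $\MOp_G$ are connected, and so are their open substacks lying over smooth curves.
\end{cor}

\begin{proof}
Suppose that one of these four stacks is a disjoint union $\mcQ_1 \sqcup \mcQ_2$ of open substacks. Each $\mcQ_i$ is finite over the irreducible base, and is \'{e}tale of some degree $d_i$ over the ordinary locus. If $d_i>0$, then the image of $\mcQ_i$ is closed and dense, so $\mcQ_i$ contains the unique point over every supersingular curve. We may assume that $d_1>0$. Since supersingular curves exist, we get $d_2=0$. Thus $\mcQ_2$ has no point over an ordinary or a supersingular curve, i.e., it is empty.
\end{proof}

\section{Diagonal liftings via the canonical subgroup}

This section proves Theorem \ref{ThD}, and is independent of the previous two. We assume that $X_1$ is ordinary, and put $q := p^N$, so that $\Lambda = \mbZ/q\mbZ$. To treat both sides of the theorem together, let $(L,M)$ stand for either $(N,1)$ or $(1,N)$. We write $\mcO := \mcO_{X_L}$ and $R := W_L = H^0(X_L, \mcO)$. Note that $R$ is a local $\Lambda$-algebra.

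\subsection{Dormant $\mcD$-bundles and opers of finite level} \label{SSD}

Let $\mcD$ be Berthelot's sheaf of differential operators of level $M-1$ on $X_L/R$ (cf.~\cite[\S\,2.2]{Ber}). A {\bf $\mcD$-bundle} is a vector bundle $\mcF$ with a compatible left $\mcD$-action $\nabla$. For $M=1$, this is just a connection. A section is {\bf horizontal} if it is killed by all operators that kill $1 \in \mcO$. We write $\mcF^\nabla$ for the sheaf of horizontal sections.

We call $\mcF$ {\bf dormant} if it has horizontal bases Zariski locally. For $(L,M) = (N,1)$, this is the definition used in \cite{KaWa}. For $(L,M) = (1,N)$, it is equivalent to the usual one, the vanishing of the $p^N$-curvature, by Cartier descent in higher level (cf.~\cite[Corollary 3.2.4]{LSQ}). Precisely, let $\mcO^q \subseteq \mcO_{X_1}$ be the subring of $q$-th powers. Then $\mcF \mapsto \mcF^\nabla$ and $\mcO \otimes_{\mcO^q} (-)$ are inverse equivalences between $\mcD$-bundles with zero $p^N$-curvature and locally free $\mcO^q$-modules of finite rank. In particular, $\mcO^\nabla = \mcO^q$ in this case.

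In both cases, a system of local bases whose transition matrices have entries in $\mcO^\nabla$ defines a dormant $\mcD$-bundle. Dormancy is preserved by tensor products, duals, and determinants.

\begin{defi}[cf.~\cite{Wak3}, \cite{KaWa}]
A {\bf $\mr{GL}_n^{(M)}$-oper} is a $\mcD$-bundle $\mcF$ of rank $n$ with a complete flag $\mcF = \mcF^0 \supseteq \cdots \supseteq \mcF^n = 0$ such that $\nabla$ induces isomorphisms
\[
\mcD_{\leq n-j-1} \otimes \mcF^{n-1} \xrightarrow{\sim} \mcF^j \qquad (0 \leq j<n).
\]
A {\bf generic Miura structure} on it is a decreasing flag of $\mcD$-stable subbundles $\mcF^{(j)}$ with $\mcF = \mcF^{(j)} \oplus \mcF^{n-j}$ for $0 \leq j \leq n$. We denote by $\Op_{L,M}$ (resp., $\MOp_{L,M}$) the set of dormant $\mr{GL}_n^{(M)}$-opers (resp., of those equipped with a generic Miura structure), up to isomorphism and tensoring with $\mcD$-bundles of rank one. Its elements are the {\bf dormant} (resp., {\bf dormant generic Miura}) {\bf $\mr{PGL}_n$-opers of level $M$}.
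\end{defi}

Let $\partial$ generate the tangent sheaf of $X_L/R$. For $m<p$, the operators $1, \partial, \ldots, \partial^m$ form a basis of $\mcD_{\leq m}$. So a $\mr{GL}_n^{(M)}$-oper is the same as a pair $(\mcF, \mcN)$, where $\mcN = \mcF^{n-1}$ is a line subbundle whose local generators $v$ satisfy
\begin{equation} \label{Cyclic}
v, \ \nabla_\partial v, \ \ldots, \ \nabla_\partial^{n-1} v \ \text{ form a basis of } \mcF.
\end{equation}
The first $j$ of these sections span $\mcF^{n-j}$.

\subsection{The grading of the structure sheaf}

Since $X_1$ is ordinary, the identity component of $X_1[q]$ is the kernel of the $N$-th relative Frobenius morphism, and is isomorphic to $\bmu_q$. The Cartier dual of the identity component $X_N[q]^0$ is therefore \'{e}tale over $W_N$, hence constant. So we may fix an isomorphism
\[
\iota : \bmu_q \xrightarrow{\sim} X_N[q]^0.
\]
As $\bmu_q$ is infinitesimal, its action on $X_L$ by translation preserves every open subset. This action amounts to a grading of sheaves of $R$-algebras
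\[
\mcO = \bigoplus_{a \in \Lambda} \mcA_a,
\]
compatible with reduction modulo $p$. From now on, $\partial$ denotes the derivation of $\mcO$ that acts on $\mcA_a$ as multiplication by $a$.

\begin{lemma} \label{Grading}
Each $\mcA_a$ locally contains a unit, and $\partial$ generates the tangent sheaf. On $X_1$, we have $\mcA_0 = \mcO^q$.
\end{lemma}

\begin{proof}
The orbit of a closed point $z$ is a closed subscheme isomorphic to $\bmu_{q,k}$. This gives a graded surjection of local rings $\mcO_z \rightarrow k[t]/(t^q - 1)$, and a homogeneous lift of $t^a$ is a unit of degree $a$. A unit $u$ of degree $1$ satisfies $\partial u = u$, so $\partial$ vanishes nowhere. The last assertion holds because the $N$-th relative Frobenius morphism of $X_1$ is the quotient by its kernel $\bmu_q$.
\end{proof}

\subsection{Dormant structures on trivial bundles}

In both cases, $\mcA_0$ consists of horizontal functions, and two units of the same degree have their ratio in $\mcA_0$. So we obtain, for each $a \in \Lambda$, a dormant $\mcD$-bundle
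\[
\mcL_a := \text{the bundle } \mcO, \text{ with the local units of degree } {-a} \text{ as horizontal bases}.
\]
We have $\mcL_a \otimes \mcL_b = \mcL_{a+b}$. By the Leibniz rule, $\nabla_\partial = \partial + a$ on $\mcL_a$.

\begin{prop} \label{Split}
The $\mcL_a$ are pairwise non-isomorphic. Every dormant $\mcD$-bundle whose underlying vector bundle is trivial is a direct sum of $\mcL_a$'s.
\end{prop}

\begin{proof}
An isomorphism $\mcL_a \cong \mcL_b$ is multiplication by a constant. If one exists, then a local unit $u$ of degree $a-b$ is a ratio of two horizontal bases, hence a horizontal function. This means $(a-b)u = 0$ in the case $(N,1)$, and $u \in \mcA_0$ in the case $(1,N)$. Either way, $a=b$.

Next, let $\mcF = V \otimes_R \mcO$ be dormant, where $V = H^0(X_L, \mcF)$ is free over $R$.

Suppose that $(L,M) = (1,N)$. Then
\[
\mcF = \mcO \otimes_{\mcA_0} \mcF^\nabla = \bigoplus_{a \in \Lambda} \mcA_a \otimes_{\mcA_0} \mcF^\nabla
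\]
is a graded $\mcO$-module with degree-zero part $\mcF^\nabla$. Thus the $k$-vector space $V$ has a homogeneous basis. If a basis vector $e$ has degree $a$, then $ue$ is horizontal for each unit $u$ of degree $-a$, so $\mcO e \cong \mcL_a$.

Suppose that $(L,M) = (N,1)$. Write $\nabla_\partial = \partial + A$ with $A \in \mr{End}_R(V)$. Let $s$ be a horizontal section near the origin, and decompose it as $s = \sum_a s_a$ with $s_a \in V \otimes \mcA_{-a}$. The equation $\nabla_\partial s = 0$ says that $As_a = as_a$ for every $a$. Evaluating along the zero section, we see that $s(0) \in V$ is a sum of eigenvectors of $A$ with eigenvalues in $\Lambda$. The values $s(0)$ span $V$, since $\mcF$ is dormant. As $R$ is local, every spanning set of $V$ contains a basis. So $V$ has a basis of such eigenvectors, and $Ae = ae$ gives $\mcO e \cong \mcL_a$.
\end{proof}

\subsection{Classification of dormant opers}

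For $\vec{a} = (a_1, \ldots, a_n) \in \Lambda^n$, let $e_1, \ldots, e_n$ be the standard basis of $\bigoplus_i \mcL_{a_i}$. A global section $v = \sum_i c_i e_i$ has $c_i \in R$, so $\nabla_\partial^j v = \sum_i c_i a_i^j e_i$. By the Vandermonde formula, $v$ satisfies \eqref{Cyclic} if and only if
\begin{equation} \label{Vandermonde}
\prod_i c_i \cdot \prod_{i<j} (a_j - a_i) \in R^\times.
\end{equation}
In particular, if the $a_i$ are distinct modulo $p$, we have a dormant oper
\[
\msG_{\vec{a}} := \Big( \bigoplus_{i=1}^n \mcL_{a_i}, \ \mcO \cdot (e_1 + \cdots + e_n) \Big).
\]
The subbundles $\bigoplus_{i \leq n-j} \mcL_{a_i}$ form a generic Miura structure on it, by the Vandermonde formula for the last $j$ entries of $\vec{a}$. We denote the resulting generic Miura oper by $\widehat{\msG}_{\vec{a}}$.

\begin{thm} \label{Class}
The assignments $\vec{a} \mapsto \msG_{\vec{a}}$ and $\vec{a} \mapsto \widehat{\msG}_{\vec{a}}$ induce bijections
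\[
\Theta_{L,M} : \taureg(\Lambda)/\mfS_n \xrightarrow{\sim} \Op_{L,M}, \qquad
\widehat{\Theta}_{L,M} : \taureg(\Lambda) \xrightarrow{\sim} \MOp_{L,M}.
\]
\end{thm}

\begin{proof}
Adding $c$ to all entries of $\vec{a}$ amounts to tensoring with $\mcL_c$, and permuting the entries does not change the isomorphism class of $\msG_{\vec{a}}$. So both maps are well-defined.

We first prove surjectivity. Let $(\mcF, \mcN)$ be a dormant oper. The line bundles admitting a dormant structure form a subgroup of $\mr{Pic}(X_L)$. It contains $\mcN^{\otimes q}$, because $q$-th powers of functions are horizontal. It also contains $\mcN^{\otimes n}$, which is identified with $\det \mcF$ by $v^{\otimes n} \mapsto v \wedge \cdots \wedge \nabla_\partial^{n-1} v$. Since $n$ is prime to $q$, it contains $\mcN$. After tensoring with $\mcN^{-1}$, we may thus assume that $\mcN$ has a global generator $v$. Then $\mcF$ is a trivial bundle by \eqref{Cyclic}, so $\mcF = \bigoplus_i \mcL_{a_i}$ by Proposition \ref{Split}. By \eqref{Vandermonde}, the $a_i$ are distinct modulo $p$ and the coordinates of $v$ are units. Rescaling the $e_i$ gives $(\mcF, \mcN) \cong \msG_{\vec{a}}$.

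Now consider a generic Miura structure on $\msG_{\vec{a}}$. Each $\mcF^{(j)} \cong \mcF/\mcF^{n-j}$ is a trivial bundle. Hence $\mcF^{(j)} = V_j \otimes_R \mcO$ for a direct summand $V_j$ of $R^n$, which is stable under $A := \mr{diag}(a_1, \ldots, a_n)$. The differences of the $a_i$ are units, so the coordinate projections are polynomials in $A$. As $R$ is local, $V_j$ is therefore spanned by some of the $e_i$. After reordering, we obtain $\widehat{\msG}_{\vec{a}}$.

For injectivity, take an isomorphism of opers $\phi : \msG_{\vec{a}} \otimes \mcK \xrightarrow{\sim} \msG_{\vec{b}}$, where $\mcK$ is a $\mcD$-bundle of rank one. Comparing the distinguished line subbundles shows that $\mcK$ is trivial as a line bundle. Thus $\phi$ is given by a matrix in $\mr{GL}_n(R)$. Since $R$ is local, some term in the expansion of its determinant is a unit. Let $\sigma$ be the corresponding permutation. The entries occurring in this term are isomorphisms of $\mcD$-bundles $\mcL_{a_i} \otimes \mcK \cong \mcL_{b_{\sigma(i)}}$. By Proposition \ref{Split}, the difference $b_{\sigma(i)} - a_i$ is independent of $i$, which proves that $\Theta_{L,M}$ is injective. If $\phi$ also preserves the Miura structures, then its matrix is triangular and $\sigma$ is the identity. So $\widehat{\Theta}_{L,M}$ is injective as well.
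\end{proof}

\subsection{Diagonal reduction}

Let $g = \sum_a g_a$, with $g_a \in \mcA_a$, be a horizontal function on an open subset of $X_N$. Then $ag_a = 0$ for all $a$. By flatness over $W_N$, each $g_a$ with $a \neq 0$ vanishes modulo $p$. So the reductions of horizontal functions form exactly the subsheaf $\mcA_0 = \mcO^q$ of $\mcO_{X_1}$.

Consequently, if $\mcF$ is a dormant bundle with connection on $X_N$, the reductions of its local horizontal bases make $\mcF/p\mcF$ a dormant $\mcD$-bundle for $(L,M) = (1,N)$. Its sheaf of horizontal sections is the image of $\mcF^\nabla$. This is, by definition, the {\bf diagonal reduction} of $\mcF$ (cf.~\cite[\S\,3]{Wak3}, \cite[\S\,4.8]{KaWa}).

Diagonal reduction is compatible with $\nabla_\partial$, direct sums, and tensor products. Reducing the flags as well, we see that it takes (generic Miura) opers to (generic Miura) opers. Moreover, if $\mcF$ and $\mcF \otimes \mcK$ are dormant of rank $n$, then so is the rank-one bundle $\mcK$: it is locally a quotient of $\mcK^{\oplus n} \cong \mcF \otimes \mcK$, hence generated by horizontal sections. We therefore obtain maps
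\[
\mr{Red}_N : \Op_{N,1} \rightarrow \Op_{1,N}, \qquad
\widehat{\mr{Red}}_N : \MOp_{N,1} \rightarrow \MOp_{1,N}.
\]

\begin{thm} \label{Lift}
We have $\mr{Red}_N \circ \Theta_{N,1} = \Theta_{1,N}$ and $\widehat{\mr{Red}}_N \circ \widehat{\Theta}_{N,1} = \widehat{\Theta}_{1,N}$. In particular, $\mr{Red}_N$ and $\widehat{\mr{Red}}_N$ are bijective.
\end{thm}

\begin{proof}
A unit of degree $-a$ on $X_N$ reduces to a unit of degree $-a$ on $X_1$. Hence diagonal reduction takes $\mcL_a$, $\msG_{\vec{a}}$, and $\widehat{\msG}_{\vec{a}}$ on $X_N$ to the objects of the same names on $X_1$. Bijectivity follows from Theorem \ref{Class}.
\end{proof}

\begin{rem} \label{Choice}
The canonical diagonal lifting $\mr{Red}_N^{-1}$ involves no choice, whereas the labeling by $\taureg(\Lambda)$ depends on $\iota$. In \cite{KaWa}, one fixes instead a nowhere-vanishing $1$-form $\widetilde{\delta}$ on $X_N$ that is locally of the form $du/u$, and uses the connections $d + a\widetilde{\delta}$. These two choices are equivalent. Indeed, the form $\delta$ dual to $\partial$ equals $du/u$ for every local unit $u$ of degree $1$, and $\mcL_a = (\mcO, d + a\delta)$. Conversely, $d + \widetilde{\delta}$ is dormant, so Proposition \ref{Split} gives $\widetilde{\delta} = c\delta$ with $c \in \Lambda^\times$. A unique change of $\iota$ by $\mr{Aut}(\bmu_q) = \Lambda^\times$ makes $c=1$.
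\end{rem}

\end{document}
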